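\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}

\title{A distorted rectangle exchange.\\ Computation of the word length of its powers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novak proved that the group of interval exchanges has no distortion element. We show that the group of rectangle exchanges has distortion elements in every dimension $d\geq2$. The examples are explicit, and we compute the word length of their powers up to a logarithmic factor. The distortion exponents fill an interval. The proof uses a renormalization scheme and a rearrangement of its Rokhlin towers.
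\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background}
A rectangle exchange is a bijection of the cube $[0,1)^d$ which cuts the cube into finitely many boxes parallel to the axes and translates each of them. These maps form a group $\Rec_d$, and $\Rec_1$ is the group of interval exchanges. Their dynamics was considered by Haller \cite{Haller}. Renormalization has since become the main tool for planar piecewise isometries, see \cite{AKT}, \cite{Hooper}, \cite{Schwartz} and \cite{BB}. The group $\Rec_d$ itself has been studied by Cornulier and Lacourte \cite{CL}, who give generators and compute the abelianization.

An element $g$ of infinite order in a group is distorted if, in some finitely generated subgroup, the word length of $g^n$ is $o(n)$. Whether such elements exist is a basic question about a group of transformations, because their absence forbids many subgroups. Calegari and Freedman \cite{CF} found distortion elements in groups of homeomorphisms and diffeomorphisms of spheres. For interval exchanges the question was settled by Novak \cite{Novak}: the group $\Rec_1$ has no distortion element. His proof rests on the fact that the number of discontinuities of $g^n$ is either bounded or of linear growth. Further restrictions on subgroups of $\Rec_1$ are in \cite{DFG}, and the affine case is studied in \cite{GL}. To our knowledge, the question was open in $\Rec_d$ for every $d\geq 2$.

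The work closest to ours in method is that of Callard and Salo \cite{CS}. They construct a distortion element in the automorphism group of a full shift, by conjugating a self-similar Turing machine to a counter.

Here we prove that $\Rec_d$ has distortion elements for every $d\geq2$, and we compute their distortion.

\subsection{An informal description of the argument}
We use a piecewise isometry $T$ which exchanges a square and a rectangle. It was introduced by B\'edaride and Bertazzon \cite{BB}, who found its renormalization. After $k$ steps of renormalization, the domain consists of periodic islands and of two towers. These towers have about $h_k$ floors, of diameter about $\delta_k$, and $h_k$ is exponentially larger than $1/\delta_k$.

A word of length about $1/\delta_k$ can move a product set $A\times B$, where $A$ and $B$ are unions of up to $1/\delta_k$ intervals. So in dimension two a short word can move very many floors at once. With few such operations we bring each floor to a place which records the binary digits of its position in the tower. In these coordinates $T^n$ is the addition of $n$, which takes few operations as well. For $n$ of order $h_k$ this produces a word of length $O(k^4/\delta_k)$.

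\subsection{Outline}
In Section \ref{sec:def} we define the map and a finitely generated group containing it, and we state the results. Section \ref{sec:ind} describes the induction and its towers. In Section \ref{sec:words} we construct short words and use them to do arithmetic in an array of squares. The lower and upper bounds on the word length are proved in Section \ref{sec:length}. Section \ref{sec:num} gives the values of the exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definition of the map and of the group}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations}
All rectangles are parallel to the axes. Planar sets and maps are considered up to finitely many horizontal and vertical segments. In particular, ``disjoint'' means with disjoint interiors.

We fix a number
$$\theta=[0;a_1,a_2,\dots],\qquad a_k\ \text{even},\qquad 2\leq a_k\leq \bar a,$$
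where $\bar a$ is an integer. Unless otherwise stated, $c$ and $C$ are positive constants which depend only on $\theta$ and $\bar a$, and may change from line to line. We put
$$\theta_k=[0;a_{k+1},a_{k+2},\dots],\qquad \delta_0=1,\qquad \delta_{k+1}=\theta_k\delta_k .$$
Note that $1/(\bar a+1)<\theta_k<1/2$. We also define two sequences of integers by $h_0=l_0=1$ and
\begin{equation}\label{eq:h}
h_{k+1}=(2a_{k+1}-1)h_k+a_{k+1}l_k,\qquad l_{k+1}=2h_k+l_k.
\end{equation}
By induction,
\begin{equation}\label{eq:hbounds}
l_k\leq h_k\leq l_{k+1},\qquad 3h_k\leq h_{k+1}\leq 3\bar a\,h_k .
\end{equation}

Let $\Lambda=\mathbb Z+\theta\mathbb Z$. The {\bf weight} of $u=p+q\theta\in\Lambda$ is $\|u\|=|q|$. We need three classical facts on continued fractions, see \cite{Khinchin}. The last two use that the $a_k$ are bounded.
\begin{itemize}
\item[(D1)] We have $\delta_k\in\Lambda$ and $\|\delta_k\|\leq1/\delta_k$. Indeed $\delta_k=|q_{k-1}\theta-p_{k-1}|\leq 1/q_k$, where the $p_k/q_k$ are the convergents of $\theta$.
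\item[(D2)] Every non zero $u\in\Lambda$ satisfies $|u|\geq c/(1+\|u\|)$.
\item[(D3)] Every interval of length $\eta\leq1$ contains a point of $\Lambda$ of weight at most $C/\eta$.
\end{itemize}

Let $D_4$ be the group of the eight linear symmetries of the square $[-1,1]^2$. An {\bf isometry of weight at most $H$} is a map $z\mapsto\rho z+v$, where $\rho\in D_4$ and the coordinates of $v$ are elements of $\Lambda$ of weight at most $H$. A rectangle has weight at most $H$ if the coordinates of its corners are such elements.

\subsection{The square and the rectangle}
Let $\cC=[0,1]^2$, $\cR_\theta=[1,1+\theta]\times[0,1]$ and $\cX_\theta=\cC\cup\cR_\theta$. The map $T=T_\theta$ is the bijection of $\cX_\theta$ given by
$$T(x,y)=\begin{cases}(1+\theta-y,\ x)&\text{on }\cC,\\ (x-1,\ 1-y)&\text{on }\cR_\theta.\end{cases}$$
It is the map of parameter $(\theta,-1)$ in \cite{BB}.

\subsection{The group $\Gamma$}
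Put
$$M=10\bar a,\qquad N_0=3\bar a+2,\qquad \ell=2MN_0,\qquad \TT=\mathbb R/\ell\mathbb Z.$$
The weight is well defined on $\Lambda/\ell\mathbb Z$, and we regard $\cX_\theta$ as a subset of $\TT^2$. Let
$$Y=\TT^2\times\Sigma,\qquad \Sigma=\{\pm1,\pm2,\pm3,\pm4\}.$$
The eight tori $\TT^2\times\{i\}$ are the {\bf sheets}. For $E\subset\TT^2$ and a permutation $\tau$ of $\Sigma$, we write $[E;\tau]$ for the bijection of $Y$ which sends $(z,i)$ to $(z,\tau i)$ when $z\in E$ and fixes the other points.

\begin{definition}
Let $f$ be the bijection of $Y$ which acts as $T$ on $\cX_\theta\times\{1\}$, as $T^{-1}$ on $\cX_\theta\times\{-1\}$, and as the identity elsewhere. The group $\Gamma$ is generated by $f$ and by the following finite list of maps:
\begin{itemize}
\item the elements of $D_4$ and the translations by $(1,0)$, $(\theta,0)$, $(0,1)$, $(0,\theta)$, each acting on one sheet and fixing the others;
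\item the maps $[I\times\TT;\tau]$ and $[\TT\times I;\tau]$, where $\tau$ is a transposition and $I$ is $[0,1]$ or $[0,\theta]$.
\end{itemize}
We denote by $|g|$ the {\bf word length} of $g\in\Gamma$ with respect to these generators and their inverses.
\end{definition}

\subsection{Unfolding}\label{sec:unfold}
On each piece of a finite partition into rectangles, an element $g\in\Gamma$ has the form $(z,i)\mapsto(\rho z+v,i')$ with $\rho\in D_4$. The usual unfolding removes the linear parts. Let $g$ act on $Y\times D_4$ by
$$(z,i,\alpha)\mapsto(\rho z+v,\ i',\ \rho\alpha).$$
This is a faithful action. On the torus labelled $(i,\alpha)$ we use the coordinate $\alpha^{-1}z$. In these coordinates the map above is the translation by $(\rho\alpha)^{-1}v$.

Represent each of the $64$ tori by the square $[-\ell/2,\ell/2]^2$. Using integer translations, place these squares at positive distance from each other inside a large square $[0,\ell']^2$, with $\ell'\in\mathbb N$. Extend the action by the identity outside of them, and take the product with the identity of $[0,\ell']^{d-2}$. We identify $\Rec_d$ with the group of rectangle exchanges of $[0,\ell')^d$. For each $d\geq2$ we obtain an injective homomorphism
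$$\Gamma\to\Rec_d,\qquad g\mapsto\hat g .$$
We put $F_\theta=\hat f$.

\subsection{Results of the paper}

\begin{theorem}\label{thm:main}
Let $d\geq2$. For $n\geq1$, let $k$ be the integer such that $h_k\leq n<h_{k+1}$.
\begin{enumerate}
\item In the finitely generated group $\hat\Gamma\subset\Rec_d$ we have $|F_\theta^n|\leq C(k+1)^4/\delta_k$.
\item For every finite set $S\subset\Rec_d$ such that $F_\theta\in\langle S\rangle$, there exists $c_S>0$ such that $|F_\theta^n|_S\geq c_S/\delta_k$ for all $n\geq 1$.
\end{enumerate}
In particular $F_\theta$ is a distortion element of $\Rec_d$.
\end{theorem}

Together with the theorem of Novak, this gives:

\begin{corollary}\label{cor:iff}
The group $\Rec_d$ contains a distortion element if and only if $d\geq2$.
\end{corollary}

\begin{corollary}\label{cor:exp}
Let $d\geq2$ and $s_2=\dfrac{\ln(2+\sqrt5)}{\ln(1+\sqrt2)}=1.6379\dots$
\begin{itemize}
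\item For $\theta=\sqrt2-1$ and $n\geq2$ we have $c\,n^{1/s_2}\leq|F_\theta^n|\leq C\,n^{1/s_2}(\ln n)^4$.
\item For every $s\in(1,s_2]$ there exists $\theta$ such that $|F_\theta^n|=n^{1/s+o(1)}$.
\end{itemize}
In both cases, no other finitely generated subgroup of $\Rec_d$ gives a smaller power of $n$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Induction}\label{sec:ind}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{First return map}
The next proposition is a special case of the induction of \cite[Section 3]{BB}. We include the short proof.

\begin{proposition}\label{prop:ind}
Write $1/\theta=a+\theta'$ with $a=a_1$ and $\theta'=\theta_1$, and let $\psi(x,y)=\theta(y,x)$.
\begin{enumerate}
\item The first return map of $T_\theta$ to $\psi(\cX_{\theta'})$ is $\psi T_{\theta'}\psi^{-1}$.
\item Before they return, the points of $\psi(\cC)$ have itinerary $\cC\cR(\cC\cC\cR)^{a-1}$, and the points of $\psi(\cR_{\theta'})$ have itinerary $\cC\cC\cR$.
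\item The $3a+2$ rectangles visited in this way and the square $\cJ_\theta=[\theta,1]^2$ form a partition of $\cX_\theta$. The map $T_\theta$ acts on $\cJ_\theta$ as a quarter turn.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x,y)$ belong to the strip $[0,\theta]\times[0,1]$. Its first return to this strip is
$$\begin{array}{lll}
T^2(x,y)=(\theta-y,\ 1-x)&\text{if }y<\theta,&\text{with itinerary }\cC\cR,\\
T^3(x,y)=(\theta-x,\ y-\theta)&\text{if }y>\theta,&\text{with itinerary }\cC\cC\cR.
\end{array}$$
We have $\psi(\cC)=[0,\theta]^2$ and $\psi(\cR_{\theta'})=[0,\theta]\times[\theta,1-(a-1)\theta]$.

A point of $\psi(\cR_{\theta'})$ comes back to $\psi(\cX_{\theta'})$ after one application of the second formula. A point of $\psi(\cC)$ comes back after one application of the first formula and $a-1$ applications of the second. As $a-1$ is odd, it arrives at $(y,\ 1-x-(a-1)\theta)$. After conjugation by $\psi$, these two maps become $(x-1,1-y)$ and $(1+\theta'-y,x)$. This proves the first two points.

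The formula for $T$ on $\cC$ is a quarter turn about the center of $\cJ_\theta$. The $3a+2$ rectangles are the floors of first return towers, so they are disjoint, and they avoid the invariant square $\cJ_\theta$. Their total area is
$$(3a-1)\theta^2+3\theta(1-a\theta)=(1+\theta)-(1-\theta)^2 .$$
Hence they fill $\cX_\theta\setminus\cJ_\theta$.
\end{proof}

\subsection{Towers and islands}
Let $\psi_k(x,y)=\delta_k(x,y)$ for $k$ even, and $\psi_k(x,y)=\delta_k(y,x)$ for $k$ odd. We denote by $\cX_k$, $\cC_k$, $\cR_k$, $\cJ_k$ the images under $\psi_k$ of $\cX_{\theta_k}$, $\cC$, $\cR_{\theta_k}$, $\cJ_{\theta_k}$. Thus
$$\cX_{k+1}\subset\cX_k\subset[0,2\delta_k]^2 .$$

We apply Proposition \ref{prop:ind} repeatedly. The first return map of $T$ to $\cX_k$ is $T_k=\psi_kT_{\theta_k}\psi_k^{-1}$. By \eqref{eq:h}, the return time $r_k$ is equal to $h_k$ on $\cC_k$ and to $l_k$ on $\cR_k$. On each of these two rectangles, $T^i$ is a single isometry for $0\leq i\leq r_k$. On $\cJ_k$ the map $T^{h_k}$ is a quarter turn, denoted by $\varrho_k$.

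\begin{definition}
The {\bf towers} and the {\bf islands} of level $k$ are the $T$-invariant sets
$$V_k=\{T^iz:\ z\in\cX_k,\ 0\leq i<r_k(z)\},\qquad U_k=\{T^iz:\ z\in\cJ_k,\ 0\leq i<h_k\}.$$
\end{definition}

Each point of $V_k$ is written in this form in only one way. We have $V_0=\cX_\theta$ and $V_k=U_k\sqcup V_{k+1}$. Therefore, for every $K$,
\begin{equation}\label{eq:partition}
\cX_\theta=U_0\sqcup\dots\sqcup U_{K-1}\sqcup V_K .
\end{equation}
Since $h_k\to\infty$, the maps $T$ and $f$ have infinite order.

\begin{lemma}\label{lem:weights}
The following objects have weight at most $C/\delta_k$:
\begin{itemize}
\item the rectangles $\cC_k$, $\cR_k$, $\cJ_k$, the two isometries which define $T_k$, and the powers of $\varrho_k$;
\item the $3a_{k+1}+2$ rectangles $T_k^jB$, with $B\in\{\cC_{k+1},\cR_{k+1}\}$, which partition $\cX_k\setminus\cJ_k$, and the isometries $T_k^{-j}:T_k^jB\to B$.
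\end{itemize}
\end{lemma}

\begin{proof}
Before we apply $\psi_k$, all the coordinates involved have the form $p+q\theta_k$, with integers $|p|,|q|\leq C$. After $\psi_k$ they become $p\delta_k+q\delta_{k+1}$, and we use (D1).
\end{proof}

\subsection{A consequence of the induction}

\begin{lemma}\label{lem:rigid}
Let $n\geq1$. If $T^n$ coincides on $\cX_k$ with a single isometry, then $n\leq2h_k$.
\end{lemma}

\begin{proof}
Let $D=\psi_k([0,1]\times[\theta_k,1])$. This rectangle contains $\cJ_k$ and $\cR_{k+1}$. Both $D$ and $T_kD=\psi_k([\theta_k,1]\times[0,1])$ lie in $\cC_k$. Hence $T^i$ is a single isometry on $D$ for $0\leq i\leq2h_k$. It follows that $T^i$ is a single isometry on $D'=T^{2h_k}D$ for $-2h_k\leq i\leq0$. Note that $\cJ_k\subset D'\subset\cX_k$.

Choose $n'\equiv n \pmod{4h_k}$ with $|n'|\leq2h_k$. Let $E=D$ if $n'\geq0$, and $E=D'$ otherwise. The maps $T^n$ and $T^{n'}$ are isometries on $E$. They agree on $\cJ_k$, because $\varrho_k$ has order four, so they agree on $E$. Thus $T^{n-n'}$ is the identity on the whole $T$-orbit of $E$.

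This orbit contains $\cR_{k+1}$. Both itineraries in Proposition \ref{prop:ind} contain the letter $\cR$, so the orbit also contains $\cX_{k+2}$, and hence $\cJ_j$ for all $j\geq k+2$. A point of $\cJ_j$ comes back to $\cX_j$ only at times divisible by $h_j$. So $h_j$ divides $n-n'$ for all large $j$, and $n=n'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short words}\label{sec:words}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Blocks}
Let $H\geq1$. A {\bf block} of weight at most $H$ is a set $A\times B\subset\TT^2$, where $A$ and $B$ are finite unions of intervals whose endpoints have weight at most $H$. A block may have about $H^2$ components, but the next lemma handles it with a word of length $O(H)$. The use of a commutator to intersect two conditions is classical, see \cite{Barrington}.

\begin{lemma}\label{lem:block}
Let $E$ be a block of weight at most $H$ and let $\tau$ be an even permutation of $\Sigma$. Then $[E;\tau]$ is a word of length at most $CH$, in generators supported on the sheets moved by $\tau$.
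\end{lemma}

\begin{proof}
We may assume that $H$ is an integer. Write $E=A\times B$ and let $\sigma$ be a transposition. We first treat $[A\times\TT;\sigma]$. The assignment $A\mapsto[A\times\TT;\sigma]$ turns symmetric differences into products.

Consider the graph whose vertices are the points of $\TT$ of weight at most $H$, and whose edges are the intervals $[u,u+1]$ and $[u,u+\theta]$ joining two vertices. It is connected. The set $A$ has an even number of endpoints, and we join them in pairs by paths of this graph. The symmetric difference of the intervals used has the same endpoints as $A$, so it is $A$ or its complement. Moreover $\TT$ is the symmetric difference of $\ell$ unit intervals. Therefore $A$ is the symmetric difference of sets $q\theta+A_q$, for $|q|\leq H$, where each $A_q$ is a symmetric difference of some of the $2\ell$ intervals $[p,p+1]$ and $[p,p+\theta]$, with $0\leq p<\ell$.

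Each element $b_q=[A_q\times\TT;\sigma]$ has length at most $C$. Let $t$ be the translation by $(\theta,0)$ on the two sheets moved by $\sigma$. Then
$$[A\times\TT;\sigma]=\prod_{q=-H}^Ht^qb_qt^{-q}=t^{-H}\,b_{-H}\,t\,b_{-H+1}\,t\cdots t\,b_H\,t^{-H}$$
has length at most $CH$. The same holds for $[\TT\times B;\sigma]$.

If two transpositions $\sigma$ and $\sigma'$ have exactly one sheet in common, their commutator $\gamma$ is a $3$-cycle. The commutator of $[A\times\TT;\sigma]$ and $[\TT\times B;\sigma']$ is then $[E;\gamma]$. Every $3$-cycle is obtained in this way, and $\tau$ is a product of a bounded number of $3$-cycles on the sheets that it moves.
\end{proof}

\subsection{Cost of a partial map}
Let $\Gamma_+$ be the subgroup generated by those generators which are supported on the sheets $1$, $2$ and $3$.

\begin{definition}
Let $E\subset\TT^2$ and let $\varphi:E\to\TT^2$ be injective. An element $w\in\Gamma_+$ {\bf realizes} $\varphi$ if $w(z,1)=(\varphi(z),1)$ for all $z\in E$. The {\bf cost} of $\varphi$ is the least length of such an element, as a word in the generators of $\Gamma_+$.
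\end{definition}

Nothing is required of $w$ outside $E\times\{1\}$. Hence the cost is subadditive under composition and does not increase under restriction.

We call $\varphi$ a {\bf block map with $N$ pieces and weight at most $H$} if it is injective, its domain is a disjoint union of $N$ blocks of weight at most $H$, and its restriction to each block is an isometry of weight at most $H$.

\begin{lemma}\label{lem:blockmap}
Such a block map has cost at most $CNH$.
\end{lemma}

\begin{proof}
Let $E_j$ be the blocks and $g_j$ the isometries. Let $\tilde g_j$ act as $g_j$ on the sheet $2$ and fix the other sheets. It has length at most $CH$. Put
$$w_j=\tilde g_j\,[E_j;(1\ 2\ 3)]\,\tilde g_j^{-1}.$$
This element sends $(z,1)$ to $(g_jz,2)$ for $z\in E_j$. Its support is $(E_j\times\{1,3\})\cup(g_jE_j\times\{2\})$. These supports are disjoint, because $\varphi$ is injective. So the product of the $w_j$, followed by the exchange of the sheets $1$ and $2$, realizes $\varphi$. Lemma \ref{lem:block} bounds its length.
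\end{proof}

\subsection{The array}
By (D3) we can choose, for each $b\geq1$, a number $\mu_b\in\Lambda$ such that
$$M2^{-b}\Big(1+\frac1{b+1}\Big)\leq\mu_b\leq M2^{-b}\Big(1+\frac1b\Big),\qquad\|\mu_b\|\leq Cb^22^b .$$
Then $2\mu_{b+1}\leq\mu_b$ and $\mu_1\leq M$. We write an integer $i\geq0$ in base two as $i=\sum_{b\geq1}(\xi_b+2\eta_b)4^{b-1}$, with $\xi_b,\eta_b\in\{0,1\}$, and we define
$$P(i)=\Big(\sum_b\xi_b\mu_b,\ \sum_b\eta_b\mu_b\Big).$$

Fix $m\geq1$. For $b\leq m$ we have $\sum_{b<b'\leq m}\mu_{b'}+\mu_m\leq\mu_b$. Hence the squares
$$P(i)+[0,\mu_m]^2,\qquad 0\leq i<4^m,$$
are disjoint and contained in $[0,2M]^2$. Their union is the {\bf array of depth $m$}. Note that $P(i)$ does not depend on $m$.

A {\bf cylinder} is a subset of $\{0,\dots,4^m-1\}$ defined by prescribing some of the $2m$ binary digits. We will use two observations.
\begin{itemize}
\item[(A1)] An interval of integers in $[0,4^m)$ is a disjoint union of at most $4m$ dyadic intervals, and these are cylinders.
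\item[(A2)] Let $Z$ be a cylinder and $Q\subset[0,\mu_m]^2$ a rectangle of weight at most $H$, with $H\geq m^22^m$. Then $P(Z)+Q$ is a block of weight at most $CH$. Indeed the digits $\xi_b$ only affect the first coordinate, and the digits $\eta_b$ only affect the second.
\end{itemize}

A permutation $\kappa$ of $\{0,\dots,4^m-1\}$ is {\bf elementary} if there is a partition into at most $2m+2$ cylinders on each of which $P(\kappa i)-P(i)$ is constant.

\begin{lemma}\label{lem:elementary}
$\;$
\begin{enumerate}
\item Every translation modulo $4^m$ is a product of at most $2m$ elementary permutations.
\item For $\rho\in D_4$ there exist a permutation $\kappa_\rho$ and a vector $v_\rho$, with coordinates of weight at most $Cm^22^m$, such that
$$\rho P(i)=P(\kappa_\rho i)+v_\rho\qquad\text{for }0\leq i<4^m.$$
The permutation $\kappa_\rho$ and its inverse send cylinders to cylinders, and are products of at most $3m$ elementary permutations.
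\end{enumerate}
\end{lemma}

\begin{proof}
The addition of a power of two modulo $4^m$ is elementary. Indeed the length of the carry defines at most $2m+1$ cylinders, and on each of them the same digits are changed in the same way. The first point follows.

Changing the value of one digit is an elementary involution. So is the exchange of the digits $\xi_b$ and $\eta_b$ for one value of $b$. The reflection $(x,y)\mapsto(y,x)$ acts on the points $P(i)$ by performing this exchange for all $b\leq m$. The reflection $(x,y)\mapsto(-x,y)$ replaces each $\xi_b$ by $1-\xi_b$ and subtracts $(\mu_1+\dots+\mu_m,0)$. The reflection $(x,y)\mapsto(x,-y)$ is similar. Every element of $D_4$ is a product of these three reflections, each used at most once.
\end{proof}

\subsection{Moves in the array}

\begin{definition}
Let $H\geq m^22^m$ and $N\leq N_0$. For $1\leq j\leq N$, suppose that we are given
\begin{itemize}
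\item an interval of integers $I_j$ and an integer $t_j$, with $I_j$ and $I_j+t_j$ contained in $[0,4^m)$;
\item a rectangle $Q_j$ and an isometry $g_j$ of weight at most $H$, with $Q_j$ and $g_jQ_j$ contained in $[0,\mu_m]^2$.
\end{itemize}
Assume that the sets $P(I_j)+Q_j$ are disjoint, and that the formula
$$\Phi\big(P(i)+z\big)=P(i+t_j)+g_jz,\qquad i\in I_j,\ z\in Q_j,$$
defines an injective map on their union. Then $\Phi$ is called a {\bf move} of depth $m$ and weight at most $H$.
\end{definition}

\begin{proposition}\label{prop:move}
A move of depth $m$ and weight at most $H$ has cost at most $Cm^2H$.
\end{proposition}

\begin{proof}
Let $e_j=(2Mj,0)$. The translates of the array by $e_1,\dots,e_N$ are disjoint in $\TT^2$, since $\ell=2MN_0$. Let $\rho_j$ be the linear part of $g_j$, and write $\kappa_j=\kappa_{\rho_j}$ and $v_j=v_{\rho_j}$. We decompose $\Phi$ into three steps.

\emph{First step.} For every $j$, translate $P(I_j)+Q_j$ by $e_j$. By (A1) and (A2), this is a block map with at most $Cm$ pieces.

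\emph{Second step.} In the $j$-th copy of the array, permute the squares by translations according to
$$i\mapsto i'=\kappa_j^{-1}(i+t_j \bmod 4^m).$$
By Lemma \ref{lem:elementary}, this permutation is a product of at most $5m$ elementary ones. Applying one elementary permutation in each of the $N$ copies is, by (A2), a block map with at most $Cm$ pieces. So this step is a composition of at most $5m$ such block maps.

\emph{Third step.} The point which started at $P(i)+z$, with $i\in I_j$ and $z\in Q_j$, is now at $y=e_j+P(i')+z$. These points fill the set $e_j+P(\kappa_j^{-1}(I_j+t_j))+Q_j$, which is a disjoint union of at most $4m$ blocks. On this set we apply the isometry
$$y\ \mapsto\ g_j(y-e_j)-v_j=\rho_jP(i')+g_jz-v_j=P(i+t_j)+g_jz .$$
The resulting map is injective because $\Phi$ is. So it is a block map with at most $Cm$ pieces.

We have used at most $5m+2$ block maps, all of weight at most $CH$. Lemma \ref{lem:blockmap} gives the result.
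\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Word length of the powers}\label{sec:length}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Technical lemmas}
Let $m_k$ be the least integer such that $4^{m_k}\geq h_{k+1}$. By \eqref{eq:hbounds} we have $1\leq m_k\leq C(k+1)$. The $h_k$ floors of the tower over $\cC_k$ are disjoint squares of side $\delta_k$ in $\cX_\theta$, so $h_k\delta_k^2\leq2$. Therefore
$$4^{m_k}\leq4h_{k+1}\leq12\bar a\,h_k\leq 24\bar a/\delta_k^2 .$$
This gives $2^{m_k}\leq5\bar a/\delta_k$, and then $\mu_{m_k}\geq M2^{-m_k}\geq2\delta_k$. Hence
$$\cX_k\subset[0,\mu_{m_k}]^2 .$$
We put $H_k=C_0(k+1)^2/\delta_k$. The constant $C_0$ is chosen so that, for all $k$, the number $H_k$ exceeds $m_k^22^{m_k}$ and all the weights in Lemma \ref{lem:weights}.

\begin{definition}
The {\bf straightening map} $W_k:V_k\to\TT^2$ is defined by
$$W_k(T^iz)=P(i)+z,\qquad z\in\cX_k,\quad 0\leq i<r_k(z).$$
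\end{definition}

This map is injective, because the squares of the array of depth $m_k$ are disjoint. The map $W_0$ is the identity.

\begin{lemma}\label{lem:straight}
We have $\cost(W_k)\leq C(k+1)^4/\delta_k$.
\end{lemma}

\begin{proof}
Consider one of the rectangles $Q=T_k^jB$ of Lemma \ref{lem:weights}. There are at most $N_0$ of them. The rectangle $Q$ is contained in $\cC_k$ or in $\cR_k$, so $r_k$ takes a constant value $r$ on it. All points of $B$ have the same itinerary until they return to $\cX_{k+1}$, so $T_k^j=T^t$ on $B$ for some integer $t$. Let $g:Q\to B$ be the inverse isometry.

For $y\in Q$ and $0\leq i<r$, we have $T^iy=T^{i+t}(gy)$ and $i+t<r_{k+1}(gy)\leq4^{m_k}$. Thus
$$W_{k+1}W_k^{-1}\big(P(i)+y\big)=P(i+t)+gy .$$
This shows that $W_{k+1}W_k^{-1}$, defined on $W_k(V_{k+1})$, is a move of depth $m_k$ and weight at most $H_k$. By Proposition \ref{prop:move},
$$\cost(W_{k+1})\leq\cost(W_k)+C(k+1)^4/\delta_k .$$
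We sum these inequalities, using $\delta_{k+1}\leq\delta_k/2$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $n\geq1$. Suppose that $U=U_k$, or that $U=V_k$ and $n\leq l_k$. Then the bijection $W_kT^nW_k^{-1}$ of $W_k(U)$ has cost at most $C(k+1)^4/\delta_k$.
\end{lemma}

\begin{proof}
Suppose that $U=U_k$, and write $n=qh_k+r$ with $0\leq r<h_k$. For $z\in\cJ_k$ and $0\leq i<h_k$, the map is
$$P(i)+z\mapsto\begin{cases}P(i+r)+\varrho_k^{q}z&\text{if }i+r<h_k,\\ P(i+r-h_k)+\varrho_k^{q+1}z&\text{otherwise.}\end{cases}$$
Suppose now that $U=V_k$ and $n\leq l_k$. For $z\in\cX_k$ and $0\leq i<r_k(z)$, the map is
$$P(i)+z\mapsto\begin{cases}P(i+n)+z&\text{if }i+n<r_k(z),\\ P(i+n-r_k(z))+T_kz&\text{otherwise.}\end{cases}$$
In the last line we have used that $i+n-r_k(z)<n\leq l_k\leq r_k(T_kz)$.

By Lemma \ref{lem:weights}, these maps are moves of depth $m_k$ and weight at most $H_k$, with $N\leq2$ and $N\leq4$ respectively. We apply Proposition \ref{prop:move}.
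\end{proof}

So far our words are only controlled on a part of $Y$. The next lemma removes their effect on the rest, and it is the reason why $f$ contains both $T$ and $T^{-1}$. A commutator plays the same role in \cite{CS}. For a $T$-invariant set $U$, let $f_U$ be equal to $f$ on $U\times\{\pm1\}$ and to the identity elsewhere.

\begin{lemma}\label{lem:clean}
Under the assumptions of Lemma \ref{lem:add}, we have $f_U^n\in\Gamma$ and $|f_U^n|\leq C(k+1)^4/\delta_k$.
\end{lemma}

\begin{proof}
Let $E=W_k(U)$ and $\Phi=W_kT^nW_k^{-1}:E\to E$. By (A1) and (A2), the set $E$ is a disjoint union of at most $8m_k$ blocks of weight at most $CH_k$. By Lemma \ref{lem:block}, the involution
$$\iota=[E;(1,-1)(4,-4)]$$
has length at most $Cm_kH_k$.

Let $v\in\Gamma_+$ be a shortest word realizing $\Phi$. It fixes the sheets $-1$ and $\pm4$ pointwise. So, for $z\in E$, the involution $v\iota v^{-1}$ exchanges $(\Phi z,1)$ with $(z,-1)$, and $(z,4)$ with $(z,-4)$. It fixes all other points. Consequently $u=v\iota v^{-1}\iota$ acts as $\Phi$ on $E\times\{1\}$, as $\Phi^{-1}$ on $E\times\{-1\}$, and as the identity elsewhere.

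Let $w\in\Gamma_+$ be a shortest word realizing $W_k$, and let $\bar w$ be the same word written on the sheets $-1,-2,-3$. The element $w\bar w$ sends $(z,\pm1)$ to $(W_kz,\pm1)$ for $z\in U$. Therefore
$$f_U^n=(w\bar w)^{-1}\,u\,(w\bar w).$$
Lemmas \ref{lem:straight} and \ref{lem:add} bound the length of this word.
\end{proof}

\subsection{Lower bound in Theorem \ref{thm:main}}
Let $g$ be a rectangle exchange of $[0,\ell')^d$. A finite set $\Xi\subset\mathbb R$ is a {\bf grid} for $g$ if $g$ is a translation on each of the open boxes into which the hyperplanes $\{x_i=\xi\}$, with $\xi\in\Xi$ and $1\leq i\leq d$, cut the cube.

The intersection of two grids $\Xi$ and $\Xi'$ for $g$ is again a grid for $g$. Indeed, consider two boxes of $\Xi\cup\Xi'$ which are adjacent along a hyperplane $\{x_i=\xi\}$ with $\xi\notin\Xi\cap\Xi'$. They lie in the same box of $\Xi$ or in the same box of $\Xi'$, so $g$ translates them by the same vector.

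\begin{lemma}\label{lem:corner}
Let $S\subset\Rec_d$ be a finite set with $F_\theta\in\langle S\rangle$. There exists $c_S\in(0,1)$ such that, for all $n\geq1$, the map $T^n$ is a single isometry on the square $[0,c_S/L]^2$, where $L=|F_\theta^n|_S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is symmetric. Note that $L\geq1$, since $F_\theta$ has infinite order. Choose a $\mathbb Q$-linear map $\pi:\mathbb R\to\mathbb Q$ with $\pi(1)=0$ and $\pi(\theta)=1$. Then $|\pi(u)|=\|u\|$ for $u\in\Lambda$. Choose a grid for each element of $S$. Let $C_S$ be a bound for $|\pi|$ on these grids and on the coordinates of the translation vectors of the elements of $S$.

We claim that a word of length $L$ has a grid on which $|\pi|\leq C_SL$, and that the same bound holds for the coordinates of its translation vectors. This follows by induction on $L$. For $s\in S$, the translation vectors of $sg$ are sums of translation vectors of $s$ and of $g$. A grid for $sg$ is obtained by adding to a grid for $g$ the numbers $\xi-v_i$, where $\xi$ belongs to the grid of $s$ and $v_i$ is a coordinate of a translation vector of $g$.

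The map $F_\theta^n$ also has a grid contained in $\Lambda$. Intersecting the two grids, we get a grid made of points of $\Lambda$ of weight at most $C_SL$.

Consider the square labelled $(1,\mathrm{id})$ in Section \ref{sec:unfold}. Its center has integer coordinates, and we take this center as origin. By (D2), there exists $c_S\in(0,1)$ such that no hyperplane of the grid crosses $(0,c_S/L)^2$ in the first two coordinates. Hence $F_\theta^n$ is a translation on this small square. Its image is connected, so it lies in only one of the $64$ squares, say the one labelled $(1,\alpha)$. This means that $T^nz=\alpha(z+v)$ on $(0,c_S/L)^2$, for a fixed vector $v$.
\end{proof}

Now let $h_k\leq n<h_{k+1}$ with $k\geq1$. By \eqref{eq:hbounds} we have $n>2h_{k-1}$. By Lemma \ref{lem:rigid}, the map $T^n$ is not a single isometry on $\cX_{k-1}\subset[0,2\delta_{k-1}]^2$. Lemma \ref{lem:corner} then gives
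$$\frac{c_S}{|F_\theta^n|_S}<2\delta_{k-1}\leq2(\bar a+1)\delta_k .$$
For $k=0$ we simply use $|F_\theta^n|_S\geq1$. After a change of constant, this is the second point of Theorem \ref{thm:main}.

\subsection{Upper bound in Theorem \ref{thm:main}}
Let $h_k\leq n<h_{k+1}$ and $K=k+2$. By \eqref{eq:hbounds} we have $n\leq l_K$. The partition \eqref{eq:partition} gives
$$f^n=f_{U_0}^n\cdots f_{U_{K-1}}^n\,f_{V_K}^n .$$
Lemma \ref{lem:clean} applies to every factor, and we obtain
$$|f^n|\leq C\sum_{j=0}^{K}\frac{(j+1)^4}{\delta_j}\leq C\,\frac{(k+1)^4}{\delta_k}.$$
Since $g\mapsto\hat g$ is an isomorphism from $\Gamma$ onto $\hat\Gamma$, this is the first point of Theorem \ref{thm:main}.

\subsection{Conclusion}
It remains to check that the upper bound is $o(n)$. We have $h_{k+1}\geq(2a_{k+1}-1)h_k$ and $1/\theta_k<a_{k+1}+1/2$. Since $a_{k+1}\geq2$, we get
$$\frac{h_{k+1}\delta_{k+1}}{h_k\delta_k}\geq\frac{2a_{k+1}-1}{a_{k+1}+1/2}\geq\frac65 .$$
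So, for $h_k\leq n<h_{k+1}$,
$$\frac{|F_\theta^n|}{n}\leq\frac{C(k+1)^4}{h_k\delta_k}\leq C(k+1)^4\Big(\frac56\Big)^k,$$
which tends to $0$. As $F_\theta$ has infinite order, it is a distortion element. This completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:iff}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical values}\label{sec:num}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Self-similar parameters}
For an even integer $a\geq2$, put
$$\lambda_a=a+\sqrt{a^2+1},\qquad\beta_a=\frac{a+\sqrt{a^2+4}}2,\qquad s_a=\frac{\ln\lambda_a}{\ln\beta_a}.$$
The numbers $\lambda_a$ and $\beta_a$ are the dominant eigenvalues of the primitive matrices
$$\begin{pmatrix}2a-1&a\\2&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a&1\\1&0\end{pmatrix}.$$
These matrices describe the recurrence \eqref{eq:h} and the relation $\delta_{k-1}=a_k\delta_k+\delta_{k+1}$.

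If $a_k=a$ for all $k$, then $\delta_k=\beta_a^{-k}$ and $c\lambda_a^k\leq h_k\leq C\lambda_a^k$. Theorem \ref{thm:main} becomes
$$c\,n^{1/s_a}\leq|F_\theta^n|\leq C\,n^{1/s_a}(\ln n)^4\qquad(n\geq2).$$
The case $a=2$ is the first point of Corollary \ref{cor:exp}. The first values are the following.
$$\begin{array}{|c|c|c|c|c|c|}\hline
a&2&4&6&8&10\\ \hline
s_a&1.6379&1.4510&1.3703&1.3255&1.2966\\ \hline
1/s_a&0.6105&0.6892&0.7298&0.7545&0.7713\\ \hline
\end{array}$$

\begin{remark}
The number $s_a$ is the value given in \cite{BB} for the Hausdorff dimension of the aperiodic set of $T_\theta$. Our proofs do not use this fact.
\end{remark}

\subsection{Other parameters}
We prove the second point of Corollary \ref{cor:exp}. Let $1<s\leq s_2$. Since $s_a\to1$ as $a\to\infty$, we can choose an even integer $a$ with $s_a<s$. By continuity, there exists $u\in[0,1]$ such that
$$s=\frac{u\ln\lambda_2+(1-u)\ln\lambda_a}{u\ln\beta_2+(1-u)\ln\beta_a}.$$
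We define $(a_k)$ by concatenating, for $j=1,2,\dots$, a run of $\lfloor uj\rfloor$ terms equal to $2$ and a run of $j-\lfloor uj\rfloor$ terms equal to $a$. The first $k$ terms form $O(\sqrt k)$ runs, and $uk+O(\sqrt k)$ of these terms are equal to $2$.

Along a run of $t$ terms equal to $b$, the numbers $h_k$ and $1/\delta_k$ are multiplied by $\lambda_b^t$ and $\beta_b^t$, up to factors between $c$ and $C$. Hence
$$\begin{aligned}
\ln h_k&=k\big(u\ln\lambda_2+(1-u)\ln\lambda_a\big)+O(\sqrt k),\\
\ln(1/\delta_k)&=k\big(u\ln\beta_2+(1-u)\ln\beta_a\big)+O(\sqrt k).
\end{aligned}$$
Theorem \ref{thm:main} now gives $|F_\theta^n|=n^{1/s+o(1)}$. The last sentence of Corollary \ref{cor:exp} follows from the second point of that theorem. \qed

\begin{remark}
The powers of an element of $\Rec_d$ cannot all have logarithmic length. Let $g$ have infinite order in a subgroup $\langle S\rangle$, with $S$ finite. The translation vectors of $S$ generate an abelian group of some finite rank $r$, so the words of length at most $L$ send a given point to at most $C_SL^r$ points. For each $n$, some $g$-orbit has more than $n$ points. Hence $\max_{j\leq n}|g^j|_S\geq c_S\,n^{1/r}$.

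We do not know whether exponents larger than $s_2$ occur, nor whether some $\Rec_d$ contains the integer Heisenberg group.
\end{remark}

\end{document}
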